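\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\newtheorem{notation}[thm]{Notation}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\res}{\restriction}

\title[The perfect set property with a Hamel basis]{The perfect set property is consistent with a Hamel basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
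A Vitali set or a Hamel basis yields sets of reals that are not Lebesgue measurable and lack the Baire property. We show that neither yields a failure of the perfect set property. Relative to an inaccessible cardinal, it is consistent with ZF+DC that every uncountable set of reals contains a perfect set while every $F_\sigma$ hypergraph on a Polish space has a maximal independent set (see Theorem \ref{main}). The model therefore contains a Vitali set, a Hamel basis, a transcendence basis and a nonprincipal ultrafilter. In the same model, the perfect set partition theorems of Galvin and Blass hold for arbitrary colorings in every finite dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, definitions and preliminaries}

A subset of a Polish space has the \emph{perfect set property} if it is countable or contains a perfect set. In this paper a \emph{perfect set} is a homeomorphic copy of $2^\omega$.

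An \emph{$F_\sigma$ hypergraph} on a Polish space $X$ is a countable family $\HH$ of closed relations $R\subset X^{n(R)}$, where $1\leq n(R)<\omega$. A set $A\subset X$ is \emph{$\HH$-independent}, or just \emph{independent}, if $A^{n(R)}\cap R=\emptyset$ for all $R\in\HH$. Nothing changes if the relations are allowed to be $F_\sigma$. In particular we may restrict any of them to injective tuples. Thus linear independence and algebraic independence over $\QQ$ are of this form, and so is being a partial transversal of $\RR/\QQ$. Our main result is the following.

\begin{thm}\label{main}
If ZFC is consistent with an inaccessible cardinal, then ZF+DC is consistent with the conjunction of the following statements.
\begin{enumerate}
\item\label{m1} Every $F_\sigma$ hypergraph on a Polish space has a maximal independent set.
\item\label{m2} If $\Gamma$ is an open graph on a Polish space $X$ and $A\subset X$ is arbitrary, then either $A$ is covered by countably many $\Gamma$-independent sets or $A$ contains a perfect $\Gamma$-clique. In particular, every set of reals has the perfect set property.
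\item\label{m3} For every $d\geq 1$ and every $f:(2^\omega)^d\to\omega^\omega$, there are perfect sets $P_j\subset 2^\omega$ such that $f\res\prod_{j<d}P_j$ is continuous.
\item\label{m4} For every $d\geq 1$ and every coloring $c$ of $[2^\omega]^d$ with finitely many colors, there is a perfect $P\subset 2^\omega$ such that $|c''[P]^d|\leq (d-1)!$.
\end{enumerate}
\end{thm}

Here an \emph{open graph} is a symmetric open subset of $X^2$ disjoint from the diagonal. The perfect set property is the case of the complete graph.

\begin{cor}\label{objects}
Relative to an inaccessible cardinal, it is consistent with ZF+DC that every set of reals has the perfect set property and all of the following exist: a Vitali set, a Hamel basis for $\RR$ over $\QQ$, a transcendence basis for $\RR$ over $\QQ$, a nonprincipal ultrafilter on $\omega$, a discontinuous automorphism of the field $\mathbb{C}$, and a transversal for every countable Borel equivalence relation.
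\end{cor}

The large cardinal is necessary. By a theorem of E.~Specker \cite{Specker}, if ZF+DC holds and all sets of reals have the perfect set property, then $\omega_1$ is inaccessible in $L$. The complexity bound in (\ref{m1}) is also sharp, since there is a $G_\delta$ graph none of whose maximal independent sets has the perfect set property (Theorem \ref{Gdelta}).

R.~Solovay \cite{Solovay} built a model of ZF+DC in which all sets of reals are Lebesgue measurable, have the Baire property and have the perfect set property. Each of the objects in Corollary \ref{objects} contradicts the first two of these statements. For ultrafilters it is known that the third can survive.

\begin{thm}[C.~Di Prisco and S.~Todor\v{c}evi\'{c} \cite{DPT}]\label{DPTthm}
In the extension $L(\RR)[U]$ of a Solovay model by a generic selective ultrafilter $U$, every set of reals satisfies the open graph dichotomy of Theorem \ref{main}(\ref{m2}).
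\end{thm}

That model has no Vitali set (see \cite{GST}), and hence no Hamel basis. As far as we know, it has been open whether either of these is compatible with the perfect set property for all sets of reals. There are several models in which they exist and the reals cannot be well ordered, but the perfect set property fails in each of the following.
\begin{enumerate}
\item The Cohen--Halpern--L\'evy model has a Vitali set (D.~Pincus and K.~Prikry \cite{PP}) and a Hamel basis (M.~Beriashvili, R.~Schindler, L.~Wu and L.~Yu \cite{BSWY}). It also has a Bernstein set \cite{BSWY}, as does the model of ZF+DC in \cite{BCSWY}.
\item P.~Larson and J.~Zapletal \cite{LZ,GST} add a Vitali set or a Hamel basis to the Solovay model by countable approximations, without adding an $\omega_1$-sequence of distinct reals. By a density argument, the generic set itself has no perfect subset.
\item J.~Schilhan \cite{Schilhan} obtains maximal independent sets for all projective hypergraphs without a well ordering of the reals. His model has a Bernstein set.
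\end{enumerate}
On the other hand, a single Vitali set or Hamel basis can behave well with respect to perfect sets. A.~Miller and S.~Popvassilev \cite{MP} construct Marczewski measurable ones in ZFC, and maximal independent sets are assembled from $\aleph_1$ compact pieces in \cite{CP} and \cite{Schilhan}.

We will force over the Solovay model with $\sigma$-compact independent sets. The general plan is that of \cite{DPT}: evaluate a name for a condition along a perfect set of mutually generic filters, and find a common lower bound for the results. There are two obstacles.

The first is that mutually generic $\sigma$-compact conditions need not be compatible. For countable partial transversals, it is enough to have decided all classes that meet the inner model $N$ over which the filters are generic. This is an instance of a balanced condition in the sense of \cite{GST}. Now let $C\subset\RR$ be a perfect partial transversal of $\RR/\QQ$ coded in $N$, and let $g,g'\in C$ be mutually Cohen generic over $N$. Then $\{g\}\times C$ and $(C+1)\times\{g'\}$ are compact partial transversals of $\RR^2/\QQ^2$ which avoid every class meeting $N$, and yet they are incompatible. Our remedy is to make the initial condition generic, in $N$, with respect to closed sets of conditions. The way closed relations are used here is related to the perfect independent set theorem of M.~Dole\v{z}al and W.~Kubi\'s \cite{DK}.

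The second obstacle concerns parts (\ref{m3}) and (\ref{m4}). As in L.~Harrington's forcing proof of the Halpern--L\"auchli theorem (see \cite{TF}), we need a compatible system of conditions indexed by the points of a $d$-fold product. Points sharing a coordinate are not mutually generic. We deal with this by an induction on the dimension in which the hypergraph changes. Baire measurable functions into an $F_\sigma$ hypergraph again form an $F_\sigma$ hypergraph, and dimension $d$ for the new one gives dimension $d+1$ for the old one.

Section \ref{Amalgamation} contains the amalgamation theorem for mutually generic independent sets. In Section \ref{Model} we define the model and prove parts (\ref{m1}) and (\ref{m2}) of Theorem \ref{main}, together with Corollary \ref{objects}. Parts (\ref{m3}) and (\ref{m4}) are proved in Section \ref{Products}. Section \ref{Limits} shows that the theorem extends neither to $G_\delta$ graphs nor to infinite products.

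The rest of this section fixes notation and lists the known results that we use.

\begin{notation}
$\NN$ is the Baire space $\omega^\omega$. For a finite sequence $s$, $[s]$ is the basic open set it determines. For a tree $T$, $[T]$ is its set of infinite branches. Tuples carry a bar, and $t_j$ is the $j$-th entry of $\bar t$. If $S\subset Z\times Y$ and $z\in Z$, then $S_z=\{y:(z,y)\in S\}$. The Polish space of compact subsets of a Polish space $X$, with the Vietoris topology, is $\mathcal{K}(X)$.

Polish spaces, their points and their closed subsets are regarded as coded by reals, and closed sets are reinterpreted in other models by means of their codes. Note that independence is absolute, and that a set is independent iff all its finite subsets are.
\end{notation}

\begin{remark}\label{pullback}
Let $\HH$ be an $F_\sigma$ hypergraph on $X$ and let $e:Y\to X$ be a continuous map between Polish spaces. The preimages of the relations in $\HH$ form an $F_\sigma$ hypergraph on $Y$, the \emph{pullback} of $\HH$. A set $A\subset Y$ is independent iff $e''A$ is. If $e$ is onto and $A$ is maximal independent, then so is $e''A$. Since every nonempty Polish space is a continuous image of $\NN$, we may usually work on $\NN$.
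\end{remark}

\begin{convention}\label{universe}
In Sections \ref{Model} and \ref{Products}, $\kappa$ is inaccessible in $L$, the universe $V$ is a generic extension of $L$ by $Col(\omega,<\kappa)$, and $W=L(\RR)$. Unless stated otherwise we argue in $V$, so choice is available. A set is \emph{definable} if it is definable in $V$ from a real and finitely many ordinals. Every element of $W$ is definable.
\end{convention}

\begin{fact}[Solovay \cite{Solovay}, see also Chapter 26 of \cite{Jech}]\label{Sol}
Under Convention \ref{universe}, $W$ satisfies ZF+DC and every definable subset of a Polish space has the Baire property. Moreover, let $z$ be a real and $N=L[z]$.
\begin{enumerate}
\item\label{s1} $N$ satisfies ZFC+CH, and $P(\lambda)\cap N$ is countable for every $\lambda<\kappa$.
\item\label{s2} For every real $y$ there are an infinite $\lambda<\kappa$ and $g\in\lambda^\omega$, generic over $N$ for the poset $\lambda^{<\omega}$, such that $y\in N[g]$.
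\item\label{s3} If a set of reals $S$ is definable from $z$ and ordinals, then there are a formula $\varphi$ and ordinals $\bar\alpha$ such that for all reals $y$, $y\in S$ iff $L[z,y]\models\varphi(y,z,\bar\alpha)$.
\end{enumerate}
\end{fact}

When forcing over $N$, we write ``$\dot y\in S$'' for ``$L[z,\dot y]\models\varphi(\dot y,z,\bar\alpha)$''. By (\ref{s3}), if $g\in V$ is generic over $N$, then $\dot y^g\in S$ iff some condition in the filter given by $g$ forces $\dot y\in S$.

We use the Kuratowski--Ulam theorem freely, as well as the following.

\begin{fact}[J.~Mycielski \cite{Mycielski}, see 8.8 and 19.1 in \cite{Kechris}]\label{Myc}
Suppose $B_i\subset(2^\omega)^{n_i}$ is comeager for each $i<\omega$. Then comeagerly many $K\in\mathcal{K}(2^\omega)$ are perfect and have the property that, for all $i$, every injective $n_i$-tuple from $K$ lies in $B_i$.
\end{fact}

\section{Amalgamation of mutually generic independent sets}\label{Amalgamation}

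This section takes place in ZFC. Its result will be applied inside the models $L[z]$.

\begin{definition}\label{base}
Let $\HH$ be an $F_\sigma$ hypergraph on $\NN$. An independent set $M$ is an \emph{amalgamation base} for $\HH$ if the following holds. Whenever $Q$ is a poset and $\langle\tau_i:i\in I\rangle$ are $Q$-names for elements of $\NN$ such that
\[
\Vdash_Q\ M\cup\{\tau_i:i\in I\}\text{ is independent},
\]
then for every $k<\omega$,
\[
\Vdash_{Q^k}\ M\cup\{\tau_i^{\dot g_j}:i\in I,\ j<k\}\text{ is independent}.
\]
Here $\dot g_j$ names the generic filter on the $j$-th factor.
\end{definition}

\begin{thm}\label{amalg}
Assume CH and let $\HH$ be an $F_\sigma$ hypergraph on $\NN$. Then every countable independent set is contained in an amalgamation base.
\end{thm}

\begin{proof}
Let $M_0$ be countable and independent. By CH, list all trees on the sets $\omega^m$, $1\leq m<\omega$, as $\langle T_\alpha:\alpha<\omega_1\rangle$. The branches of $T_\alpha$ are finite tuples from $\NN$. We build a continuous increasing sequence $\langle M_\alpha:\alpha<\omega_1\rangle$ of countable independent sets. At stage $\alpha$ consider the statement
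\begin{itemize}
\item[$(*)_\alpha$] there is $\bar y\in[T_\alpha]$ whose entries, together with $M_\alpha$, form an independent set.
\end{itemize}
If it holds, obtain $M_{\alpha+1}$ by adding the entries of one such $\bar y$ to $M_\alpha$. Otherwise let $M_{\alpha+1}=M_\alpha$. As $M_\alpha$ is countable, $(*)_\alpha$ is a $\mathbf{\Sigma}^1_1$ statement, so it is absolute to forcing extensions. Let $M=\bigcup_{\alpha<\omega_1}M_\alpha$, which is independent.

Let $Q$ and $\langle\tau_i:i\in I\rangle$ be as in Definition \ref{base}.

\begin{claim}\label{approx}
For all $r\in Q$ and all finite nonempty $J\subset I$ there are $y_i\in M$ for $i\in J$ with the following property. For every $l<\omega$, some $r'\leq r$ forces $\tau_i\res l=y_i\res l$ for all $i\in J$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $T$ be the tree of all tuples $\langle s_i:i\in J\rangle$ of finite sequences of a common length such that some $r'\leq r$ forces $s_i\subset\tau_i$ for all $i\in J$. Identifying $J$ with $|J|$, we have $T=T_\alpha$ for some $\alpha$. The condition $r$ forces that $\langle\tau_i:i\in J\rangle$ witnesses $(*)_\alpha$. So $(*)_\alpha$ is true, and a branch of $T$ has all its entries in $M_{\alpha+1}$. This branch is as required.
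\end{proof}

Suppose the conclusion of Definition \ref{base} fails for $k$. Then there are $\bar r\in Q^k$, $R\in\HH$ and a tuple $\bar w$ such that $\bar r\Vdash\bar w\in R$, where each entry of $\bar w$ is either an element of $M$ or one of the terms $\tau_i^{\dot g_j}$. Let $J$ be the set of indices $i$ that occur in $\bar w$. It is nonempty because $M$ is independent.

For each $j<k$ apply Claim \ref{approx} to $r_j$ and $J$, obtaining $y^j_i\in M$ for $i\in J$. Let $\bar v$ result from $\bar w$ by replacing each $\tau_i^{\dot g_j}$ with $y_i^j$. All entries of $\bar v$ are in $M$, so $\bar v\notin R$. Since $R$ is closed, there is $l$ such that no tuple which agrees with $\bar v$ on the first $l$ digits of each entry belongs to $R$. This remains true in forcing extensions. For each $j<k$ choose $r_j'\leq r_j$ forcing $\tau_i\res l=y^j_i\res l$ for all $i\in J$. Then $\bar r'\leq\bar r$ and $\bar r'\Vdash\bar w\notin R$, a contradiction.
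\end{proof}

\section{Forcing with $\sigma$-compact independent sets}\label{Model}

We now adopt Convention \ref{universe}. First we merge all $F_\sigma$ hypergraphs into one.

Let $Z$ be the Polish space of sequences $\zeta=\langle\zeta_{n,i}:1\leq n<\omega,\ i<\omega\rangle$ with $\zeta_{n,i}\subset(\omega^{<\omega})^n$, topologized as a product of copies of $2$. For $\zeta\in Z$ put
\[
R^\zeta_{n,i}=\NN^n\setminus\bigcup\Big\{\prod_{j<n}[s_j]:\bar s\in\zeta_{n,i}\Big\}.
\]
Up to adding empty relations, every $F_\sigma$ hypergraph on $\NN$ is $\HH^\zeta=\{R^\zeta_{n,i}:n,i\}$ for some $\zeta$. Let $X^*=Z\times\NN$, and let $\HH^*$ consist of the closed relations
\[
R^*_{n,i}=\{\langle(\zeta,x_j):j<n\rangle:\zeta\in Z,\ \bar x\in R^\zeta_{n,i}\}.
\]
A set $A\subset X^*$ is $\HH^*$-independent iff each section $A_\zeta$ is $\HH^\zeta$-independent. If $A$ is maximal, so is each section.

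\begin{definition}
$\PP$ is the poset of $\sigma$-compact $\HH^*$-independent subsets of $X^*$, with $q\leq p$ iff $q\supset p$.
\end{definition}

Conditions are coded by reals, so $\PP\in W$. The union of a descending $\omega$-sequence of conditions is a condition. Since $W$ satisfies DC, forcing with $\PP$ over $W$ adds no reals and preserves DC. The symbol $\Vdash_\PP$ always refers to forcing over $W$. Let $G\subset\PP$ be generic over $W$. The model for Theorem \ref{main} is $W[G]$.

\begin{lem}\label{maximal}
In $W[G]$, every $F_\sigma$ hypergraph on a Polish space has a maximal independent set.
\end{lem}

\begin{proof}
Each finite subset of $\bigcup G$ is contained in one condition, so $\bigcup G$ is $\HH^*$-independent. For $x\in X^*$ and $p\in\PP$, either $p\cup\{x\}$ is a condition or it is not independent. By genericity, $\bigcup G$ is therefore maximal. Its sections take care of all $F_\sigma$ hypergraphs on $\NN$, and Remark \ref{pullback} gives the general case.
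\end{proof}

The results of Section \ref{Amalgamation} will be applied to the compatibility relation of $\PP$, which is itself given by an $F_\sigma$ hypergraph. Fix a continuous surjection $y\mapsto\langle K_m(y):m<\omega\rangle$ from $\NN$ onto $\mathcal{K}(X^*)^\omega$. For $p\in\PP$ and $B\subset\NN$ let
\[
p[B]=p\cup\bigcup\{K_m(y):y\in B,\ m<\omega\},
\]
and write $p[y]$ for $p[\{y\}]$. Every $q\leq p$ equals $p[y]$ for some $y\in\NN$.

\begin{lem}\label{Hp}
For each $p\in\PP$ there is an $F_\sigma$ hypergraph $\HH_p$ on $\NN$ such that $B$ is $\HH_p$-independent iff $p[B]$ is $\HH^*$-independent. If $B$ is $\HH_p$-independent and is countable or compact, then $p[B]\in\PP$ and $p[B]\leq p[y]$ for all $y\in B$.
\end{lem}

\begin{proof}
Write $p=\bigcup_m L_m$ with $L_m$ compact. For $R\in\HH^*$ of arity $n$ and $\bar m\in\omega^n$, put into $\HH_p$ the relation
\[
\Big\{\bar y\in\NN^n:R\cap\prod_{i<n}\big(L_{m_i}\cup K_{m_i}(y_i)\big)\neq\emptyset\Big\}.
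\]
If a finite product of compact sets misses the closed set $R$, then so does a product of open neighborhoods of these sets. Hence the displayed relation is closed. It is clear that $\HH_p$ has the required independent sets.

If $B$ is countable, then $p[B]$ is $\sigma$-compact. If $B$ is compact, then for each $m$ the family $\{K_m(y):y\in B\}$ is compact in $\mathcal{K}(X^*)$, so its union is compact. Again $p[B]$ is $\sigma$-compact.
\end{proof}

\begin{thm}\label{OGD}
In $W[G]$, let $\Gamma$ be an open graph on a Polish space $X$ and let $A\subset X$. Then either $A$ is covered by countably many $\Gamma$-independent sets or $A$ contains a perfect $\Gamma$-clique.
\end{thm}

\begin{proof}
We may assume $X=\NN$. Indeed, we can pull $\Gamma$ and $A$ back along a continuous surjection from $\NN$. This map sends independent sets to independent sets, sends cliques to cliques, and is injective on cliques.

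The graph $\Gamma$ is determined by $E=\{(s,s'):[s]\times[s']\subset\Gamma\}$, so it is in $W$. Call a tree $T\subset\omega^{<\omega}$ \emph{free} if $T^2\cap E=\emptyset$. In that case $[T]$ is $\Gamma$-independent.

Suppose $p$ forces that $\dot A\subset\NN$ is not covered by countably many $\Gamma$-independent sets. We will find an extension of $p$ forcing that $\dot A$ contains a perfect clique. The set
\[
S=\{(y,x)\in\NN^2:p[y]\in\PP\text{ and }p[y]\Vdash_\PP\check x\in\dot A\}
\]
is definable. Choose a real $z$ which codes $E$ and $\HH_p$ and from which, together with ordinals, $S$ is definable. Let $N=L[z]$. By Theorem \ref{amalg} there is $M\in N$ such that $N\models$ ``$M$ is an amalgamation base for $\HH_p$''.

In $V$ the set $M$ is countable, so $p[M]\in\PP$. There are only countably many free trees in $N$, and an enumeration of them belongs to $W$. By the assumption on $p$, there are $q\leq p[M]$ and $x\in\NN$ such that $q\Vdash_\PP\check x\in\dot A$ and $x$ is not a branch of any free tree in $N$. Write $q=p[y]$. Then $(y,x)\in S$. Also $M\cup\{y\}$ is $\HH_p$-independent, because $p[M\cup\{y\}]=q$.

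By Fact \ref{Sol}, the pair $(y,x)$ lies in a generic extension of $N$ by $\lambda^{<\omega}$ for some $\lambda<\kappa$. Restricting this poset below a suitable condition, we get $Q\in N$ and $Q$-names $\dot y,\dot x\in N$ such that $Q$ forces the following over $N$:
\begin{enumerate}
\item[(a)] $(\dot y,\dot x)\in S$;
\item[(b)] $M\cup\{\dot y\}$ is $\HH_p$-independent;
\item[(c)] $\dot x$ is not a branch of any free tree in $N$.
\end{enumerate}

\begin{claim}\label{split}
Every $r\in Q$ has extensions $r^0,r^1$ for which there is $(s^0,s^1)\in E$ with $r^i\Vdash s^i\subset\dot x$ for $i<2$.
\end{claim}

\begin{proof}[Proof of the claim]
The tree $T=\{s:\exists r'\leq r\ (r'\Vdash s\subset\dot x)\}$ is in $N$, and $r$ forces that $\dot x$ is a branch of it. By (c), $T$ is not free.
\end{proof}

For each $k\geq 1$ list the dense open subsets of $Q^k$ that lie in $N$ as $\langle D_{k,i}:i<\omega\rangle$. We construct $\langle r_u:u\in 2^{<\omega}\rangle$ in $Q$ such that:
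\begin{itemize}
\item $r_{u^\frown 0}$ and $r_{u^\frown 1}$ extend, respectively, two conditions given by Claim \ref{split} for $r_u$;
\item if $k,i<n$ and $u_0,\dots,u_{k-1}\in 2^n$ are distinct, then $\langle r_{u_j}:j<k\rangle\in D_{k,i}$.
\end{itemize}
To pass to the next level, first apply the claim to each node. Then meet the finitely many instances of the second requirement one at a time.

For $t\in 2^\omega$ let $g_t$ be the filter generated by $\{r_{t\res n}:n<\omega\}$. For distinct $t_0,\dots,t_{k-1}$, the filters $g_{t_j}$ are mutually generic over $N$. Put $y_t=\dot y^{g_t}$ and $x_t=\dot x^{g_t}$. Each digit of these reals is decided by some $r_{t\res n}$, so they depend continuously on $t$. If $t\neq t'$, then $(x_t,x_{t'})\in\Gamma$. Hence $P=\{x_t:t\in 2^\omega\}$ is a perfect clique.

The set $B=\{y_t:t\in 2^\omega\}$ is compact. By (b) and the choice of $M$, each finite subset of $B$ is $\HH_p$-independent. By Lemma \ref{Hp}, $p[B]$ is a condition below every $p[y_t]$. By (a), $p[y_t]\Vdash_\PP\check x_t\in\dot A$ for every $t$. As $\PP$ adds no reals, $p[B]$ forces $P\subset\dot A$.
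\end{proof}

\begin{proof}[Proof of Corollary \ref{objects}]
Work in $W[G]$. The perfect set property holds by Theorem \ref{OGD}. Each of the objects comes from Lemma \ref{maximal}.

The injective tuples of reals that are linearly dependent over $\QQ$ form $F_\sigma$ relations, and so do the algebraically dependent ones. This gives a Hamel basis and a transcendence basis.

If $E$ is an $F_\sigma$ equivalence relation, then a maximal independent set for $\{(x,y)\in E:x\neq y\}$ is a transversal. This gives a Vitali set. A countable Borel equivalence relation is induced by a countable group of Borel automorphisms \cite{FM}. The action is continuous in some finer Polish topology (13.11 in \cite{Kechris}), and in that topology the relation is $F_\sigma$.

On $P(\omega)$ take the closed relations $\{\bar a:\bigcap_{i<n}a_i\subset m\}$ for $n\geq 1$ and $m<\omega$. A maximal independent set is a nonprincipal ultrafilter.

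Finally let $\theta$ be a nonreal cube root of $2$. The field $\QQ(\theta)$ is isomorphic to a subfield of $\RR$, so it is formally real. Call $A\subset\mathbb{C}$ independent if $\QQ(\theta,A)$ is formally real. A failure is witnessed by a tuple $\bar a$ from $A$ and polynomials $f_i$ over $\QQ(\theta)$ with $\sum_i f_i(\bar a)^2=0$ and $f_0(\bar a)\neq 0$. This is an $F_\sigma$ condition on $\bar a$. A maximal independent set is a maximal formally real subfield $K$ of $\mathbb{C}$, and $\theta\in K$. Then $\mathbb{C}$ is algebraic over $K$ and $K$ is real closed, so $\mathbb{C}=K(\sqrt{-1})$. The nontrivial automorphism of $\mathbb{C}$ over $K$ fixes $\theta$. It is thus neither the identity nor complex conjugation, so it is discontinuous.
\end{proof}

\section{Partition relations for products of perfect sets}\label{Products}

Parts (\ref{m3}) and (\ref{m4}) of Theorem \ref{main} will follow from a selection theorem for definable sets, which does not mention $\PP$.

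\begin{definition}
Let $\HH$ be an $F_\sigma$ hypergraph on $Y$. A set $S\subset Y$ is \emph{predense} for $\HH$ if for every countable independent $A\subset Y$ there is $y\in S$ such that $A\cup\{y\}$ is independent.
\end{definition}

\begin{thm}\label{select}
Let $d\geq 1$ and let $\HH$ be an $F_\sigma$ hypergraph on a Polish space $Y$. Suppose $S\subset(2^\omega)^d\times Y$ is definable and $S_{\bar t}$ is predense for every $\bar t\in(2^\omega)^d$. Then there are perfect sets $P_j\subset 2^\omega$ and a continuous $F:\prod_{j<d}P_j\to Y$ such that $F(\bar t)\in S_{\bar t}$ for all $\bar t\in\prod_{j<d}P_j$ and the range of $F$ is independent.
\end{thm}

We begin with the space of functions that is used to absorb one coordinate.

\begin{definition}
$\CC$ is the set of maps $a:2^{<\omega}\to\omega^{<\omega}$ such that
\begin{itemize}
\item $s\subset s'$ implies $a(s)\subset a(s')$;
\item for all $s$ and $n$ there is $s'\supset s$ with $|a(s')|\geq n$.
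\end{itemize}
For $a\in\CC$ and $t\in 2^\omega$ let $a^*(t)=\bigcup_n a(t\res n)$, provided that this sequence is infinite.
\end{definition}

The set $\CC$ is $G_\delta$ in a countable product of countable discrete spaces, so it is Polish. Each $a^*$ is a continuous map from a dense $G_\delta$ subset of $2^\omega$ to $\NN$.

Conversely, let $B\subset 2^\omega$ be dense and let $f:B\to\NN$ be continuous. Let $a(s)$ be the longest sequence $v$ of length at most $|s|$ such that $f''(B\cap[s])\subset[v]$. Then $a\in\CC$ and $a^*$ extends $f$.

\begin{lem}\label{derived}
For every $F_\sigma$ hypergraph $\HH$ on $\NN$ there is an $F_\sigma$ hypergraph $\HH'$ on $\CC$ such that the following are equivalent for countable $A\subset\CC$.
\begin{enumerate}
\item $A$ is $\HH'$-independent.
\item For every $k$, for comeagerly many $\bar t\in(2^\omega)^k$, the set $\{a^*(t_j):a\in A,\ j<k\}$ is $\HH$-independent.
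\end{enumerate}
\end{lem}

\begin{proof}
Given $R\in\HH$ of arity $n$, a map $\pi:n\to k$ and $\bar s\in(2^{<\omega})^k$, let $R_{\pi,\bar s}$ be the set of $\bar a\in\CC^n$ such that
\[
R\cap\prod_{i<n}[a_i(s'_{\pi(i)})]\neq\emptyset\quad\text{whenever $s'_j\supset s_j$ for all $j<k$}.
\]
For fixed $\bar s'$ this requirement on $\bar a$ is clopen, so $R_{\pi,\bar s}$ is closed. Let $\HH'$ consist of all these relations.

Fix $R$, $k$, $\pi$ and $\bar a$. We check that $\bar a\notin\bigcup_{\bar s}R_{\pi,\bar s}$ iff $\langle a_i^*(t_{\pi(i)}):i<n\rangle\notin R$ for comeagerly many $\bar t\in(2^\omega)^k$. If $\bar a\notin\bigcup_{\bar s}R_{\pi,\bar s}$, then the boxes $\prod_{j<k}[s'_j]$ for which the displayed intersection is empty have dense union, and the right side follows. Conversely, assume the right side and let $\bar s$ be given. Choose $\bar t\in\prod_{j<k}[s_j]$ for which the tuple $\langle a_i^*(t_{\pi(i)}):i<n\rangle$ is defined and is not in $R$. As $R$ is closed, long enough initial segments of the $t_j$ show that $\bar a\notin R_{\pi,\bar s}$.

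For countable $A$ there are only countably many choices of $R$, $\pi$ and $\bar a\in A^n$, so the lemma follows.
\end{proof}

The next lemma lets us turn an auxiliary generic object into a function of a Cohen real.

\begin{lem}\label{graph}
Let $\lambda$ be a countably infinite set with the discrete topology, and let $B_k\subset(2^\omega\times\lambda^\omega)^k$ be comeager for each $k\geq 1$. Then there is a continuous $h:2^\omega\to\lambda^\omega$ such that for every $k$, for comeagerly many $\bar t\in(2^\omega)^k$, we have $\langle(t_j,h(t_j)):j<k\rangle\in B_k$.
\end{lem}

\begin{proof}
Let $C$ be the Polish space of continuous maps from $2^\omega$ to $\lambda^\omega$ with the topology of uniform convergence. The map $\Phi_k(h,\bar t)=\langle(t_j,h(t_j)):j<k\rangle$ is continuous on $C\times(2^\omega)^k$. We show that $\Phi_k^{-1}(O)$ is dense whenever $O$ is dense open.

Let $h$, $\bar t$ and $n$ be given. Choose $l\geq n$ such that $t\res l$ determines $h(t)\res n$ for all $t$. Pick $\langle(t'_j,g_j):j<k\rangle\in O$ such that the $t'_j$ are distinct, $t'_j\res l=t_j\res l$ and $g_j\res n=h(t_j)\res n$. Take pairwise disjoint clopen sets $U_j$ with $t_j'\in U_j\subset[t_j\res l]$. Let $h'$ have constant value $g_j$ on $U_j$ and agree with $h$ elsewhere. Then $h'(t)\res n=h(t)\res n$ for all $t$, and $\Phi_k(h',\bar t')\in O$.

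So each $\Phi_k^{-1}(B_k)$ is comeager. By the Kuratowski--Ulam theorem, comeagerly many $h\in C$ are as required.
\end{proof}

The following is the main step of the induction.

\begin{lem}\label{step}
Let $\HH$ be an $F_\sigma$ hypergraph on $\NN$. Suppose $S\subset 2^\omega\times\NN$ is definable and every $S_t$ is predense for $\HH$. Then
\[
S'=\{a\in\CC:a^*(t)\in S_t\text{ for nonmeagerly many }t\}
\]
is predense for $\HH'$.
\end{lem}

\begin{proof}
Let $A\subset\CC$ be countable and $\HH'$-independent. We may assume that $A\neq\emptyset$. Indeed, by predensity some singleton $\{y\}$ is $\HH$-independent, and then $\{a\}$ is $\HH'$-independent for the map $a(s)=y\res|s|$.

By Lemma \ref{derived} and the Baire category theorem in $(2^\omega)^\omega$, there is a dense set $\{u_j:j<\omega\}\subset 2^\omega$ such that all the values $a^*(u_j)$ for $a\in A$ are defined and
\[
M_0=\{a^*(u_j):a\in A,\ j<\omega\}
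\]
is $\HH$-independent. Choose a real $z$ which codes $\HH$, an enumeration of $A$ and $\langle u_j:j<\omega\rangle$, and from which, together with ordinals, $S$ is definable. Let $N=L[z]$. Apply Theorem \ref{amalg} in $N$ to get an amalgamation base $M\supset M_0$ for $\HH$. Let $\dot t$ name the generic real for Cohen forcing $2^{<\omega}$. It is forced to lie in the domain of $a^*$ for every $a\in A$.

\begin{claim}\label{cohen}
Cohen forcing over $N$ forces that $M\cup\{a^*(\dot t):a\in A\}$ is $\HH$-independent.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose $s$ forces $\bar w\in R$, where $R\in\HH$ and each entry of $\bar w$ is an element of $M$ or a term $a^*(\dot t)$ with $a\in A$. Pick $u_j\supset s$. Substituting $u_j$ for $\dot t$ in $\bar w$ gives a tuple from $M$, which is not in $R$. Since $R$ is closed, a long enough initial segment of $u_j$ forces $\bar w\notin R$. This is a contradiction.
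\end{proof}

Fix a Cohen real $t\in V$ over $N$. The set $M\cup\{a^*(t):a\in A\}$ is independent, and it is countable in $V$. So there is $y\in S_t$ which can be added to it without losing independence. Apply Fact \ref{Sol}(\ref{s2}) to $N[t]=L[z,t]$. We find an infinite $\lambda<\kappa$ and $g\in\lambda^\omega$ such that $(t,g)$ is generic over $N$ for $Q=2^{<\omega}\times\lambda^{<\omega}$ and $y\in N[t,g]$. Let $\dot y\in N$ be a $Q$-name for $y$. Some $(s,r)\in Q$ forces over $N$ that
\begin{enumerate}
\item[(a)] $(\dot t,\dot y)\in S$;
\item[(b)] $M\cup\{a^*(\dot t):a\in A\}\cup\{\dot y\}$ is $\HH$-independent.
\end{enumerate}
The part of $\lambda^{<\omega}$ below $r$ is isomorphic to $\lambda^{<\omega}$, so we may assume $r=\emptyset$. Fix $a_0\in A$, and modify $\dot y$ so that it names $a_0^*(\dot t)$ when $s\not\subset\dot t$. By Claim \ref{cohen}, (b) is now forced by every condition, while (a) is still forced by $(s,\emptyset)$.

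Let $B_k\subset(2^\omega\times\lambda^\omega)^k$ be the set of tuples that are $Q^k$-generic over $N$. It is comeager by Fact \ref{Sol}(\ref{s1}). Let $h$ be given by Lemma \ref{graph}. The function
\[
f(u)=\dot y^{(u,h(u))}
\]
is defined and continuous on the comeager set $\{u\in 2^\omega:(u,h(u))\in B_1\}$. Choose $b\in\CC$ such that $b^*$ extends $f$. By (a), $b^*(u)\in S_u$ for comeagerly many $u\in[s]$. Hence $b\in S'$.

It remains to see that $A\cup\{b\}$ is $\HH'$-independent. Fix $k$. For comeagerly many $\bar t\in(2^\omega)^k$, the pairs $(t_j,h(t_j))$ for $j<k$ are mutually $Q$-generic over $N$. By (b), we can apply Definition \ref{base} in $N$ to the names $\dot y$ and $a^*(\dot t)$, $a\in A$. For every such $\bar t$ it shows that
\[
\{a^*(t_j):a\in A\cup\{b\},\ j<k\}
\]
is $\HH$-independent. Now use Lemma \ref{derived}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{select}]
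Given an array $\mathbf{t}=\langle t_{j,i}:j<d,\ i<k\rangle\in(2^\omega)^{d\times k}$, let its \emph{grid} be the finite set $\prod_{j<d}\{t_{j,i}:i<k\}$. We first prove a version of the theorem modulo meager sets, simultaneously for all hypergraphs.

\begin{claim}\label{induct}
Let $d\geq 0$, and let $Y$, $\HH$ and $S$ satisfy the hypotheses of the theorem. Then there is a Borel function $F:(2^\omega)^d\to Y$ such that
\begin{enumerate}
\item[(i)] $F(\bar t)\in S_{\bar t}$ for nonmeagerly many $\bar t$;
\item[(ii)] for every $k\geq 1$, for comeagerly many $\mathbf{t}\in(2^\omega)^{d\times k}$, the image under $F$ of the grid of $\mathbf{t}$ is independent.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
For $d=0$ the space $(2^\omega)^d$ is a single point. We only need $y\in S_\emptyset$ with $\{y\}$ independent, and predensity provides one.

Assume the claim for $d$, and let $S\subset(2^\omega)^{d+1}\times Y$ be given. Pulling back along a continuous surjection preserves predensity, so we may assume $Y=\NN$. Define $S'\subset(2^\omega)^d\times\CC$ by
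\[
S'_{\bar t}=\{a\in\CC:a^*(u)\in S_{\bar t^\frown u}\text{ for nonmeagerly many }u\}.
\]
This set is definable. By Lemma \ref{step}, applied separately for each $\bar t$, all its sections are predense for $\HH'$. The induction hypothesis for $\CC$, $\HH'$ and $S'$ yields a Borel function $F':(2^\omega)^d\to\CC$. Let $F(\bar t^\frown u)=F'(\bar t)^*(u)$ when this is defined, and let it be the zero sequence otherwise. Then $F$ is Borel.

For nonmeagerly many $\bar t$ we have $F'(\bar t)\in S'_{\bar t}$. For each such $\bar t$, $F(\bar t^\frown u)\in S_{\bar t^\frown u}$ holds for nonmeagerly many $u$. So (i) follows from the Kuratowski--Ulam theorem.

For (ii), fix $k$. For comeagerly many $\mathbf{t}\in(2^\omega)^{d\times k}$, the image $A$ of the grid of $\mathbf{t}$ under $F'$ is $\HH'$-independent. For each such $\mathbf{t}$, Lemma \ref{derived} gives comeagerly many $\bar u\in(2^\omega)^k$ such that $\{a^*(u_i):a\in A,\ i<k\}$ is defined and $\HH$-independent. This set is the image under $F$ of the grid of the array obtained by appending the row $\bar u$ to $\mathbf{t}$. The set of arrays whose grid has independent image is Borel, so it is comeager by the Kuratowski--Ulam theorem.
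\end{proof}

Now let $d\geq 1$ and take $F$ as in the claim. The set in (i) is definable, so it has the Baire property. It is therefore comeager in a nonempty open box $\prod_{j<d}U_j$. Choose a comeager $B_0\subset(2^\omega)^d$ such that $F\res B_0$ is continuous and $F(\bar t)\in S_{\bar t}$ for all $\bar t\in B_0\cap\prod_{j<d}U_j$. For $k\geq 1$ let $B_k\subset(2^\omega)^{d\times k}$ be the comeager set from (ii).

The compact sets that meet every $U_j$ form a nonempty open subset of $\mathcal{K}(2^\omega)$. So one of them, say $K$, satisfies the conclusion of Fact \ref{Myc} for $\langle B_k:k<\omega\rangle$. Choose pairwise disjoint perfect sets $P_j\subset K\cap U_j$.

Then $\prod_{j<d}P_j\subset B_0\cap\prod_{j<d}U_j$. Hence $F$ is continuous on $\prod_{j<d}P_j$ and selects from the sections of $S$ there. Every finite subset of $\prod_{j<d}P_j$ is contained in the grid of an array whose entries are distinct points of $K$. Such an array belongs to the corresponding $B_k$. Therefore $F''\prod_{j<d}P_j$ is independent.
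\end{proof}

\begin{thm}\label{continuous}
In $W[G]$, for every $d\geq 1$ and every $f:(2^\omega)^d\to\NN$, there are perfect sets $P_j\subset 2^\omega$ such that $f\res\prod_{j<d}P_j$ is continuous.
\end{thm}

\begin{proof}
Suppose $p\Vdash_\PP\dot f:(2^\omega)^d\to\NN$. Let $\HH$ be the pullback of $\HH_p$ to $Y=\NN\times\NN$ along the first projection. Define
\[
S_{\bar t}=\{(y,x)\in Y:p[y]\in\PP\text{ and }p[y]\Vdash_\PP\dot f(\bar t)=\check x\}.
\]
Then $S$ is definable. To see that $S_{\bar t}$ is predense, let $A\subset Y$ be countable and independent, with first projection $B$. By Lemma \ref{Hp}, $p[B]\in\PP$. As no reals are added, some $q\leq p[B]$ forces $\dot f(\bar t)=\check x$ for some $x$. Write $q=p[y]$. Then $(y,x)\in S_{\bar t}$, and $A\cup\{(y,x)\}$ is independent because $p[B\cup\{y\}]=q$.

Let $P_j$ and $F=(F_0,F_1)$ be given by Theorem \ref{select}. The range $C$ of $F_0$ is compact and $\HH_p$-independent. By Lemma \ref{Hp}, $p[C]$ is a condition below $p[F_0(\bar t)]$ for all $\bar t\in\prod_{j<d}P_j$. The sets $P_j$ and the continuous function $F_1$ are coded by a real, so they lie in $W$. Thus $p[C]\leq p$ forces $\dot f\res\prod_{j<d}P_j=F_1$.
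\end{proof}

For unordered tuples we use the following theorem of A.~Blass. The case $d=2$ is due to F.~Galvin.

\begin{thm}[Blass \cite{Blass}]\label{Blassthm}
If $P\subset 2^\omega$ is perfect and $[P]^d$ is partitioned into finitely many open sets, then there is a perfect $P'\subset P$ such that $[P']^d$ meets at most $(d-1)!$ of them.
\end{thm}

\begin{cor}\label{unordered}
In $W[G]$, every coloring $c$ of $[2^\omega]^d$ with finitely many colors takes at most $(d-1)!$ values on $[P]^d$ for some perfect $P$.
\end{cor}

\begin{proof}
Work in $W[G]$. Let $Q_0,\dots,Q_{d-1}$ be pairwise disjoint perfect sets. Each is homeomorphic to $2^\omega$, so by Theorem \ref{continuous} the map $\bar t\mapsto c(\{t_j:j<d\})$ is continuous on a product of perfect subsets of the $Q_j$. After shrinking once more, it is constant there.

Using DC, and applying this observation finitely many times at each level, build perfect sets $\langle P_u:u\in 2^{<\omega}\rangle$ such that:
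\begin{itemize}
\item $P_{u^\frown 0}$ and $P_{u^\frown 1}$ are disjoint subsets of $P_u$ of diameter at most $2^{-|u|}$;
\item if $u_0,\dots,u_{d-1}\in 2^n$ are distinct, then $c(\{t_j:j<d\})$ is the same for all $\bar t\in\prod_{j<d}P_{u_j}$.
\end{itemize}
Then $P=\bigcap_n\bigcup_{u\in 2^n}P_u$ is perfect and $c$ is locally constant on $[P]^d$. In particular $c\res[P]^d$ is coded by a real, so we may apply Theorem \ref{Blassthm} to it in $V$.
\end{proof}

Lemma \ref{maximal}, Theorem \ref{OGD}, Theorem \ref{continuous} and Corollary \ref{unordered} together prove Theorem \ref{main}.

\begin{remark}
The number $(d-1)!$ cannot be lowered even for continuous colorings \cite{Blass}. For $d=1$, Corollary \ref{unordered} shows that every set of reals in $W[G]$ is Marczewski measurable. For $d=2$ it gives $2^{\aleph_0}\to(2^{\aleph_0})^2_2$, so a Hamel basis does not suffice to carry out Sierpi\'nski's coloring.
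\end{remark}

\section{The theorem does not extend to $G_\delta$ graphs or infinite products}\label{Limits}

In this section we work in ZF+DC. The first example is in the spirit of Sierpi\'nski's covering of an uncountable square by countably many functions and their inverses. See W.~Kubi\'s and B.~Vejnar \cite{KV} for coverings by continuous functions.

\begin{thm}\label{Gdelta}
There is a $G_\delta$ graph on $2^\omega$ such that every maximal independent set is uncountable and has no perfect subset.
\end{thm}

\begin{proof}
Fix a homeomorphism $y\mapsto\langle(y)_n:n<\omega\rangle$ from $2^\omega$ onto $(2^\omega)^\omega$. Write $x\prec y$ if $x=(y)_n$ for some $n$. This relation is $F_\sigma$. Join distinct $x$ and $y$ if neither $x\prec y$ nor $y\prec x$. The resulting graph is $G_\delta$.

If $A$ is countable and independent, then there are continuum many $y$ such that $x\prec y$ for all $x\in A$. Any such $y\notin A$ can be added to $A$, so $A$ is not maximal.

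Now let $P$ be perfect. For each $y$ the set $\{x\in P:x\prec y\}$ is countable. By the Kuratowski--Ulam theorem, $\prec$ is meager in $P^2$. The same holds for its converse and for the diagonal. Hence $P$ contains an edge.
\end{proof}

\begin{remark}
Part (\ref{m1}) of Theorem \ref{main} refutes the analog of part (\ref{m3}) for $d=\omega$, by the usual parity argument. Eventual equality on $(2^\omega)^\omega$ is an $F_\sigma$ equivalence relation, so it has a transversal. Color $\bar x$ by the parity of the number of coordinates in which it differs from the representative of its class. Suppose $\bar x\in\prod_{j<\omega}P_j$ with all $P_j$ perfect. For every large enough $j$, replacing $x_j$ by another point of $P_j$ changes the color. So the coloring is not continuous on any product of perfect sets.
\end{remark}

The hypergraphs in Theorem \ref{main} live on Polish spaces. Thus the theorem provides ultrafilters on $\omega$, but it does not address arbitrary filters on larger sets, such as the set of finite subsets of $\RR$.

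\begin{question}
Is ZF+DC consistent with the Boolean prime ideal theorem together with the perfect set property for all sets of reals?
\end{question}

\end{document}
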